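# Electrostatic limits on the nonlinear optical response of fullerenes and other carbon networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

The off-resonant third-harmonic generation of half-filled π-electron networks with long-range Coulomb interactions is bounded without approximation. The bound contains the optical gap, the two-photon gap, and the polarizability $\alpha_c$ of the network regarded as a classical conductor. For networks without odd rings we prove $-\alpha_c^2/\Delta\le\gamma(0)\le1.24\,\alpha_c^2/\Delta$, where $\Delta$ is the smaller gap. The constants are the best that follow from the underlying energy inequality. Pentagons enter through a single frustration energy, which is at most of order $t\ln N$ for every fullerene ${\rm C}_N$ with hopping integral $t$. The resulting limit holds for all isomers and all positive Coulomb strengths. It grows at most as $\Delta^{-3}$ when the gap closes, in place of the $\Delta^{-5}$ of the sum-rule limit.

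---

Thin films of C$_{60}$ show strong third-harmonic generation (THG),$^{1)}$ and it is natural to ask how much more can be obtained from larger cages. Harigaya$^{2)}$ calculated the off-resonant THG of seven isomers of C$_{70}$, C$_{76}$, C$_{78}$ and C$_{84}$ by the intermediate exciton theory.$^{3)}$ He found three trends. The response exceeds that of C$_{60}$ by a factor of a few. It drops by about an order of magnitude when the Coulomb interaction is turned on. It tends to rise as the optical gap narrows, although the data do not follow a smooth curve.

The standard general restriction on the second hyperpolarizability $\gamma$ is due to Kuzyk.$^{4)}$ From the sum rules and a three-level ansatz he obtained
$$-\frac{\gamma_K}{4}\le\gamma\le\gamma_K,\qquad \gamma_K=\frac{4e^4\hbar^4N^2}{m^2E_{10}^5},$$
for $N$ electrons with lowest excitation energy $E_{10}$. Numerical optimization$^{5)}$ and Monte Carlo sampling$^{6)}$ indicate the narrower range $-0.15\le\gamma/\gamma_K\le0.6$. Whatever its constant, such a limit comes from the kinetic energy and does not contain the Coulomb strength. The Coulomb energy is known to limit the *linear* charge response of bipartite lattices. This was proved by Kubo and Kishi$^{7)}$ for the Hubbard model, and by Miyao$^{8)}$ for long-range interactions.

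The purpose of this paper is to show that the Coulomb energy also limits the *nonlinear* response, and that such a limit holds on the non-bipartite fullerene cages. The three trends of ref. 2 then appear in an exact upper envelope, valid for every isomer. Hartree-Fock theory is not used, except in one proposition about the approximation of ref. 2 itself.

We use the model of refs. 2 and 3, with $e=\hbar=1$:
$$H=-\sum_{\langle ij\rangle,\sigma}t_{ij}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})+\frac12\sum_{i,j}W_{ij}q_iq_j-E_0,\qquad q_i=n_{i\uparrow}+n_{i\downarrow}-1 .$$
There are $N$ sites and $N/2$ electrons of each spin. The $t_{ij}$ are real. The matrix $W$ may be any real positive definite matrix, in particular the Ohno potential
$$W(r)=\frac{Vr_0}{\sqrt{r^2+\xi^2}},\qquad \xi=\frac{Vr_0}{U},$$
where $r_0$ is the mean bond length. We assume a nondegenerate ground state $\psi$, and choose $E_0$ so that $H\psi=0$.

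The dipole along the field is $X=\sum_ix_iq_i$. Put $\mu=\langle\psi,X\psi\rangle$ and $Y=X-\mu$, and let $\Pi_E$ project on the level $E$. Two gaps will be used.

- The *optical gap* $\Delta_1$ is the least $E>0$ with $\Pi_EY\psi\neq0$, as in ref. 2.
- The *two-photon gap* $\Delta_2$ is the least $E>0$ with $\Pi_EY\Pi_{E'}Y\psi\ne0$ for some $E'>0$.

Smaller positive numbers may be substituted for either. We write $\Delta=\min(\Delta_1,\Delta_2)$. Triplets and other inaccessible levels play no role.

Define
$$G(z)=\sum_{E>0}\frac{\Pi_E}{E-z},\qquad u(z)=G(z)Y\psi,\qquad a(z)=\langle Y\psi,u(z)\rangle,$$
and $B(z_1,z_2,z_3)=\langle Yu(z_1),G(z_2)Yu(z_3)\rangle$. The static polarizability is $\alpha=2a(0)$. The sum-over-states formula$^{9)}$ for the THG reads
$$\begin{aligned}\gamma(\omega)={}&B(3\omega,2\omega,\omega)+B(-\omega,2\omega,\omega)+B(-\omega,-2\omega,\omega)\\&+B(-\omega,-2\omega,-3\omega)-\frac{a(\omega)a(3\omega)-a(-\omega)a(-3\omega)}{2\omega}.\end{aligned}\tag{1}$$
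Thus $\gamma(0)$ is the coefficient of $F^3$ in the dipole induced by a static field $F$, as in ref. 4.

The limit depends on two classical quantities. The first is
$$\alpha_c=\max_{\sum_iq_i=0}\frac{(x\cdot q)^2}{q\cdot Wq},\tag{2}$$
where the $q_i$ are now real numbers. It is the polarizability of the network when charge flows freely. Equivalently, $\alpha_c=x\cdot W^{-1}x$ with the origin of $x$ chosen to minimize this form. The choice of origin does not affect $X$. At fixed $V/U$, $\alpha_c$ is proportional to $1/U$.

The second is the frustration energy
$$\delta=\min_{\theta_1,\dots,\theta_N}\sum_{\langle ij\rangle}|t_{ij}|\,[1+\cos(\theta_i-\theta_j)],\tag{3}$$
which vanishes on bipartite networks.

**Theorem 1.** *Let $\ell=|\mu|+\sqrt{\alpha_c/2}\,\big(\sqrt{\Delta_1+\delta}+\sqrt{\Delta_2+\delta}\big)$. For every network,*
$$\mu^2\le2\alpha_c\delta,\qquad \alpha\le\frac{\alpha_c\big(\sqrt\delta+\sqrt{\Delta_1+\delta}\big)^2}{\Delta_1},\tag{4}$$
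$$-\frac{\alpha^2}{\Delta_1}\le\gamma(0)\le\frac{2\alpha\ell^2}{\Delta_1\Delta_2}.\tag{5}$$
*For $0\le\omega<\min(\Delta_1/3,\Delta_2/2)$,*
$$|\gamma(\omega)|\le\frac{2\alpha\ell^2/(\Delta_1\Delta_2)+\alpha^2/\Delta_1}{(1-\omega/\Delta_1)(1-2\omega/\Delta_2)(1-3\omega/\Delta_1)}.\tag{6}$$
*If $\delta=0$, then moreover*
$$\gamma(0)\le\alpha\left[(\alpha_c-\alpha)\Big(\frac1{\Delta_1}+\frac1{\Delta_2}\Big)+2\sqrt{\frac{\alpha_c(\alpha_c-\alpha)}{\Delta_1\Delta_2}}\right],\tag{7}$$
*and consequently*
$$-\frac{\alpha_c^2}{\Delta}\le\gamma(0)\le\frac{107+51\sqrt{17}}{256}\,\frac{\alpha_c^2}{\Delta}<1.24\,\frac{\alpha_c^2}{\Delta}.\tag{8}$$

The proof starts from an inequality which holds at all field strengths. For $\delta=0$ it is the Gaussian domination of refs. 7 and 8. Its first step uses Lieb's spin reflection$^{10)}$ and the matrix inequality of Kennedy, Lieb and Shastry.$^{11)}$ Its second step treats the odd rings by a variational gauge twist.

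**Lemma.** *For every real $F$,*
$$H-FX+\tfrac12\alpha_cF^2+\delta\ge0.\tag{9}$$

*Proof.* Let $K=-\sum_{\langle ij\rangle}t_{ij}(c_i^\dagger c_j+{\rm h.c.})$ act on $N/2$ spinless electrons. Exchange particles and holes for spin down. This changes $K$ to $-K$ for that spin, and turns $q_i$ into $n_i\otimes1-1\otimes n_i$. For signs $\sigma,\sigma'$ and a real vector $h$, set
$$H_{\sigma\sigma'}(h)=\sigma K\otimes1+\sigma'\,1\otimes K+\tfrac12(q-h)\cdot W(q-h),$$
and call its lowest eigenvalue $E_{\sigma\sigma'}(h)$. Completing the square gives
$$H+E_0-FX=H_{+-}(h)-\tfrac12\alpha_cF^2,\qquad h=FW^{-1}x .$$
Since $E_0=E_{+-}(0)$, it suffices to prove
$$E_{+-}(h)\ \ge\ \tfrac12[E_{++}(0)+E_{--}(0)]\ \ge\ E_{+-}(0)-\delta.\tag{10}$$

Write a real normalized ground state of $H_{+-}(h)$ as a square matrix $\Psi$. With $A=W^{1/2}n$ and $\eta=W^{1/2}h$, its energy is
$${\rm Tr}\,K\Psi\Psi^T-{\rm Tr}\,K\Psi^T\Psi+\tfrac12\sum_p\|(A_p-\eta_p)\Psi-\Psi A_p\|^2,$$
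where the norm is the Hilbert-Schmidt norm. Take a singular value decomposition $\Psi=\sum_ks_ke_kf_k^T$, and put $\Psi_L=\sum_ks_ke_ke_k^T$ and $\Psi_R=\sum_ks_kf_kf_k^T$.

For fixed $p$, the matrices $y_{kl}=e_k^T(A_p-\eta_p)e_l$ and $z_{kl}=f_k^TA_pf_l$ are symmetric. Hence the $p$-th squared norm is
$$\begin{aligned}\sum_{k,l}(s_ly_{kl}-s_kz_{kl})^2&=\tfrac12\sum_{k,l}\big[(s_k-s_l)^2(y_{kl}^2+z_{kl}^2)+2s_ks_l(y_{kl}-z_{kl})^2\big]\\&\ge\tfrac12\|[A_p,\Psi_L]\|^2+\tfrac12\|[A_p,\Psi_R]\|^2 .\end{aligned}$$
The constant $\eta_p$ has dropped out because it affects only $k=l$. Also $\Psi\Psi^T=\Psi_L^2$ and $\Psi^T\Psi=\Psi_R^2$. The energy is therefore at least the mean of the energies of the normalized states $\Psi_L$ in $H_{++}(0)$ and $\Psi_R$ in $H_{--}(0)$. This is the first half of (10).

Next take a real ground state of $H_{++}(0)$, and apply $\exp(i\sum_j\theta_jn_j)$ to its second factor. Use the result as a trial state for $H_{+-}(0)$. The interaction energy is unchanged, and the currents vanish in a real state. The trial energy therefore exceeds $E_{++}(0)$ by
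$$\sum_{\langle ij\rangle}t_{ij}[1+\cos(\theta_i-\theta_j)]\,\langle1\otimes(c_i^\dagger c_j+{\rm h.c.})\rangle .$$
Each expectation value has modulus at most 1, so $E_{+-}(0)\le E_{++}(0)+\delta$. Twisting the first factor of a ground state of $H_{--}(0)$ gives $E_{+-}(0)\le E_{--}(0)+\delta$ in the same way. ∎

*Proof of Theorem 1.* Put $c=\alpha_c/2$. By (9), the operator $FX$ lies between $\pm(H+\delta+cF^2)$. For unit vectors $u,v$ this gives
$$F^2|\langle v,Xu\rangle|^2\le(h_u+cF^2)(h_v+cF^2),\qquad h_u=\langle u,(H+\delta)u\rangle .$$
Choose $cF^2=\sqrt{h_uh_v}$, taking a limit if this number vanishes. For arbitrary vectors we obtain
$$|\langle v,Xu\rangle|\le\sqrt c\,\Big(\|v\|\,\langle u,(H+\delta)u\rangle^{1/2}+\|u\|\,\langle v,(H+\delta)v\rangle^{1/2}\Big).\tag{11}$$

Write $a=a(0)$ and $b=\|u(0)\|^2\le a/\Delta_1$. Then
$$\langle\psi,Xu(0)\rangle=\langle u(0),Hu(0)\rangle=a .$$
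The choices $u=v=\psi$ and $(u,v)=(u(0),\psi)$ in (11) give the two inequalities (4).

Now take $u=u(z)$ with $z<\Delta_1$, and $v=G(0)Yu$. Set
$$M(z)^2=\langle v,Yu\rangle=\langle v,Hv\rangle .$$
The definitions of the gaps imply $\|u\|^2\le\langle u,Hu\rangle/\Delta_1$ and $\|v\|^2\le M(z)^2/\Delta_2$. Apply (11), and add $|\mu|\,\|u\|\,\|v\|$ to pass from $X$ to $Y$. The result is
$$M(z)^2\le\frac{\ell^2\langle u,Hu\rangle}{\Delta_1\Delta_2}\le\frac{a\,\ell^2}{\Delta_1\Delta_2\,(1-z_+/\Delta_1)^2},\qquad z_+=\max(z,0).\tag{12}$$
Since $\gamma(0)=4[M(0)^2-ab]$, this proves (5).

On the two-photon levels we have $0\le G(z)\le G(0)/(1-z_+/\Delta_2)$ for $z<\Delta_2$. The Schwarz inequality then gives
$$|B(z_1,z_2,z_3)|\le\frac{M(z_1)M(z_3)}{1-(z_2)_+/\Delta_2}.$$
With $w_E=\|\Pi_EY\psi\|^2$, the term subtracted in (1) equals
$$\sum_{E,E'>0}\frac{w_Ew_{E'}(3E+E')}{(E^2-\omega^2)(E'^2-9\omega^2)}\le\frac{4ab}{(1-\omega^2/\Delta_1^2)(1-9\omega^2/\Delta_1^2)}.$$
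Together with (12), these two estimates prove (6).

Finally let $\delta=0$, so that $\mu=0$ and $a\le c$ by (4). Use (11) with $u=u(0)$, and with $v$ replaced by $v+\kappa\psi$, where $\kappa\ge0$. Adding the ground state costs no energy. With $M=M(0)$ we find
$$M^2+\kappa a\le\sqrt{ca}\,\sqrt{\|v\|^2+\kappa^2}+\sqrt{cb}\;M .$$
The infimum over $\kappa$ of $\sqrt{ca}\sqrt{\|v\|^2+\kappa^2}-\kappa a$ is $\|v\|\sqrt{a(c-a)}$. Hence
$$M\le\sqrt{a(c-a)/\Delta_2}+\sqrt{cb},$$
and therefore
$$\frac{\gamma(0)}4=M^2-ab\le\frac{a(c-a)}{\Delta_2}+2\sqrt{\frac{abc(c-a)}{\Delta_2}}+(c-a)b .$$
Inserting $b\le a/\Delta_1$ gives (7).

Put $s=\sqrt{1-\alpha/\alpha_c}$. The right side of (7) is at most $2s(1-s)(1+s)^2\alpha_c^2/\Delta$. Its maximum is at $s=(1+\sqrt{17})/8$, which gives the upper bound in (8). The lower bound follows from (5) and $\alpha\le\alpha_c$. ∎

The static bounds cannot be improved by any other use of (9). To see this, consider three levels $0,\Delta_1,\Delta_2$ whose only dipole elements are $X_{01}$ and $X_{12}$. With $y=cF^2$, condition (9) becomes
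$$\Delta_1+\delta+y\ \ge\ \frac yc\left(\frac{X_{01}^2}{\delta+y}+\frac{X_{12}^2}{\Delta_2+\delta+y}\right)\qquad\text{for all }y>0.\tag{13}$$
For $\delta=0$ and any $0<a\le c$, choose
$$X_{01}^2=a\Delta_1,\qquad X_{12}=\sqrt{(c-a)\Delta_1}+\sqrt{c\Delta_2}.$$
Then (13) holds by the inequality $(P+y)(Q+y)\ge y(\sqrt P+\sqrt Q)^2$. Moreover
$$\gamma(0)=\frac{4a}{\Delta_1}\Big(\frac{X_{12}^2}{\Delta_2}-a\Big)$$
equals the right side of (7). The choice $X_{12}=0$ attains the lower bound in (5).

For $\delta>0$, condition (13) permits any $X_{12}<\ell$ provided $X_{01}$ is small enough. The ratio $\gamma(0)/\alpha$ then comes arbitrarily close to the upper bound in (5).

The limit is also approached within the π-electron model itself. Take two sites at distance $r_0$ along the field. Put $J=U-W(r_0)$, $S=\sqrt{J^2+16t^2}$ and $p=(1-J/S)/2$. Diagonalizing the three singlets gives $\Delta_1=(J+S)/2$, $\Delta_2=S$ and
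$$\alpha_c=\frac{r_0^2}{2J},\qquad\alpha=\frac{2pr_0^2}{\Delta_1},\qquad\gamma(0)=\frac{4pr_0^4}{\Delta_1^2}\Big(\frac{1-p}{\Delta_2}-\frac p{\Delta_1}\Big).$$
As $t/J\to0$, both $\gamma(0)$ and the right side of (7) are asymptotic to $4\alpha\alpha_c/J$. At $U=4t$ and $V=2t$, the strongest coupling of ref. 2, $\gamma(0)$ is already about half of the bound.

To apply Theorem 1 to fullerenes, we need the size dependence of $\delta$ and $\alpha_c$. Below, $C$ denotes absolute constants, which we have not optimized.

**Theorem 2.** *Consider any fullerene ${\rm C}_N$ with $|t_{ij}|\le t$ and the Ohno potential. Suppose that its atoms lie in a ball of radius $R$ and have mutual distances at least $d$, with $\xi\le d\le R$. Then*
$$\delta\le\min\big\{2t\sqrt{12N/5},\ Ct\ln N\big\},\qquad\alpha_c\le\frac{CR^3}{Vr_0},\tag{14}$$
$$|\gamma(0)|\le\frac{64\,\alpha_c^2(\Delta+\delta)^2}{\Delta^3}\le\frac{CR^6(\Delta+t\ln N)^2}{(Vr_0)^2\,\Delta^3}.\tag{15}$$
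*If the atoms lie on a sphere of radius $R$, as in C$_{60}$, then*
$$\alpha_c\le\frac{\rho^3}{Vr_0},\qquad\rho=\frac\xi2+\sqrt{R^2+\frac{\xi^2}4}.\tag{16}$$

*Proof.* Faria, Klein and Stehlík$^{12)}$ proved that every fullerene becomes bipartite after the deletion of at most $\sqrt{12N/5}$ bonds. Taking $\theta_i=0$ or $\pi$ on the two sublattices gives the first bound on $\delta$.

For the logarithmic bound, regard the faces as nodes of an electric network, with a unit resistor across each bond. Let $\lambda=1+\log_2N$, and let $\mathcal S$ be a set containing an odd number of the twelve pentagons. Let $g$ be a potential on the faces which is 0 on $\mathcal S$ and 1 on the other pentagons. We claim that its dissipation satisfies
$$\mathcal E(g)=\sum_{{\rm bonds}\ e}(\nabla_eg)^2\ge\frac1{48\lambda},\tag{17}$$
where $\nabla_eg$ is the difference of $g$ across $e$. The argument is the usual passage from isoperimetry to resistance; compare ref. 13.

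Extend $g$ linearly over the dual triangulation. For all but finitely many $\tau\in(0,1)$, the level set $g=\tau$ consists of disjoint closed curves, and each curve corresponds to a cycle of bonds. The region $g<\tau$ contains an odd number of pentagons. So at least one of these cycles bounds a disc $D_\tau$ with one, three or five pentagons.

Suppose $D_\tau$ has $f$ faces, and build it from regular polygons of unit side. Its area is at least $1.72f$. Each pentagon corner contributes at most $\pi/15$ to the interior curvature, so the total positive curvature is $\omega^+\le5\pi/3$. Alexandrov's isoperimetric inequality for a disc$^{14)}$ states that
$$({\rm perimeter})^2\ge2(2\pi-\omega^+)\times{\rm area}.$$
The cycle therefore has at least $\sqrt{3f}$ bonds.

Classify $\tau$ by the lowest-numbered pentagon in $D_\tau$, and by the integer $j$ with $2^j\le f<2^{j+1}$. There are at most $12\lambda$ classes. Two discs of one class share a pentagon, and so do their complements. Their level curves are disjoint, so the discs are nested. All cycles of the class thus lie in its largest disc, which has fewer than $12\cdot2^j$ bonds.

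Let $m$ be the measure of the class, and let $m_e$ be the measure of those $\tau$ in it whose cycle contains $e$. Then $\sum_em_e\ge m\sqrt{3\cdot2^j}$, and the Schwarz inequality gives $\sum_em_e^2\ge m^2/4$. Summed over the classes, the $m$ add up to 1, and the $m_e$ add up to at most $|\nabla_eg|$. Hence $\mathcal E(g)\ge\sum m^2/4\ge1/(48\lambda)$, which is (17).

For pentagons $k\in\mathcal S$ and $l\notin\mathcal S$, let $g_{kl}$ be the harmonic potential with value 0 at $k$ and 1 at $l$. Its dissipation is $1/\mathcal R_{kl}$, where $\mathcal R_{kl}$ is the effective resistance. The function $g=\min_k\max_lg_{kl}$ is admissible in (17), and $\mathcal E(g)\le\sum_{k,l}1/\mathcal R_{kl}$. There are at most 35 pairs, so one of them has $\mathcal R_{kl}\le1680\lambda$.

Link two pentagons whenever their resistance is at most $1680\lambda$. By the preceding paragraph, every component of the resulting graph has an even number of pentagons. A tree with an even number of vertices has a subset of edges meeting each vertex an odd number of times. Choose such a subset in a spanning tree of each component, and send a unit electric current between the ends of each chosen link. There are at most eleven links. The total current $I$ has an odd integer source at each pentagon, no source at any hexagon, and
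$$\sum_eI_e^2\le11^2\cdot1680\,\lambda .$$

Let $I_{ij}$ be the current crossing the oriented bond $ij$ from left to right, and set $\theta_j-\theta_i=\pi(1+I_{ij})$ modulo $2\pi$. These differences add up to a multiple of $2\pi$ around every face, so the angles $\theta_i$ exist. Then (3) gives $\delta\le(\pi^2t/2)\sum_eI_e^2\le Ct\ln N$.

To estimate $\alpha_c$, write
$$W(r)=\frac{2Vr_0}{\sqrt\pi}\int_0^\infty e^{-s^2(r^2+\xi^2)}\,ds .$$
Every Gaussian is a positive definite kernel, so we may keep only two ranges of $s$.

- The range $s\le1/d$ dominates a constant times $Vr_0\,{\rm erf}(r/d)/r$. The function ${\rm erf}(r/d)/r$ is the Coulomb interaction of two normalized clouds $\phi\propto e^{-2r^2/d^2}$.
- For $s\ge s_0/d$, with $s_0$ a large absolute constant, the separation of the atoms gives $\sum_{j\ne i}e^{-s^2r_{ij}^2}\le1/2$. This range dominates a constant times $Vr_0/d$ times the unit matrix.

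Put $\tilde q=\sum_iq_i\phi(\cdot-{\bf r}_i)$ and $\mathcal D=\iint\tilde q({\bf r})\tilde q({\bf r}')/|{\bf r}-{\bf r}'|$. We have shown that
$$q\cdot Wq\ge C^{-1}Vr_0\,(\mathcal D+|q|^2/d).$$
Choose a function $\chi$ which equals $x$ in the ball, vanishes outside the doubled ball, and has $|\nabla\chi|\le C$. Then
$$\Big|\int\chi\tilde q\Big|^2\le\frac{\mathcal D}{4\pi}\int|\nabla\chi|^2\le CR^3\mathcal D,\qquad\Big|x\cdot q-\int\chi\tilde q\Big|^2\le Cd^2N|q|^2 .$$
Since $Nd^3\le CR^3$, eq. (2) gives the second part of (14).

On a sphere, put $\rho'=R^2/\rho$. Two atoms at angle $\vartheta$ satisfy $r^2+\xi^2=\rho^2+\rho'^2-2\rho\rho'\cos\vartheta$. Thus
$$W=Vr_0\sum_l\frac{\rho'^l}{\rho^{l+1}}P_l(\cos\vartheta).$$
Every term is a positive semidefinite kernel. The term $l=1$ alone gives $q\cdot Wq\ge Vr_0(x\cdot q)^2/\rho^3$, which is (16).

Finally, replace both gaps by $\Delta$ in Theorem 1. Then $\ell^2\le8\alpha_c(\Delta+\delta)$ and $\alpha\le4\alpha_c(\Delta+\delta)/\Delta$. Equation (5) now gives (15). ∎

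The frustration energy can be removed altogether in the intermediate exciton theory. There, $H$ and $X$ are restricted to the closed-shell Hartree-Fock determinant and its single excitations, and the response is calculated from (1).

**Proposition.** *Let $D=\max_ix_i-\min_ix_i$. Suppose that all triplet excitons have positive energy. Then on any network the intermediate exciton theory obeys $\alpha\le2\alpha_c$, and (5) and (6) hold with $\ell$ replaced by $D$. In particular,*
$$-\frac{4\alpha_c^2}{\Delta_1}\le\gamma(0)\le\frac{4\alpha_cD^2}{\Delta_1\Delta_2}.\tag{18}$$

*Proof.* Consider an exciton with real amplitudes $z_{kl}$ for occupied orbitals $\varphi_k$ and empty orbitals $\varphi_l$. The density $\varrho_i=\sum_{k,l}z_{kl}\varphi_k(i)\varphi_l(i)$ is neutral. The singlet energy exceeds the triplet energy by the exchange term $2\varrho\cdot W\varrho$, and the singlet transition dipole is $\sqrt2\,x\cdot\varrho$. By (2) and the hypothesis,
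$$|\langle\psi,Xz\rangle|^2\le\alpha_c\langle z,Hz\rangle .$$
Taking $z=u(0)$ gives $a\le\alpha_c$, that is, $\alpha\le2\alpha_c$.

Within the exciton space, $Y$ is the electron coordinate minus the hole coordinate, so its norm is at most $D$. Hence $M(z)^2\le D^2\|u(z)\|^2/\Delta_2$, which gives (12) with $\ell=D$. The rest of the proof of (5) and (6) is unchanged. ∎

Equations (14) and (18) contain the three trends of ref. 2. At $V=U/2$, the upper envelope is of order $R^5/(Ur_0\Delta_1\Delta_2)$. It grows with the cage, falls with the Coulomb strength, and rises as the optical gap narrows. It also contains $\Delta_2$, so the optical gap alone does not determine it. All the bounds hold for each field direction, and can therefore be averaged over orientations.

We now compare with the sum-rule limit, putting $E_{10}=\Delta$. A smaller $E_{10}$ would only increase $\gamma_K$. On a bipartite network, the upper bound (8) is
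$$0.31\,(\Delta/\Omega)^4\,\gamma_K,\qquad\Omega^2=\frac{N}{m\alpha_c},$$
where $\Omega$ is the classical plasmon energy. For sixty electrons and $\alpha_c=80$ Å$^3$, $\Omega$ is about 9 eV. At $\Delta=2.5$ eV the bound is then about $0.002\gamma_K$, against $0.6\gamma_K$ in ref. 6.

For C$_{60}$ we have $\mu=0$ and $\delta\le24t$. As illustrative inputs, take $t=2.4$ eV, $U=11.3$ eV, the unscreened value of $Vr_0$, and $\Delta=2.5$ eV. Take also $R=3.55$ Å and $\alpha=82$ Å$^3$ from ref. 15. Then (16) gives $\alpha_c<77$ Å$^3$, and (5) gives $\gamma(0)\le0.14\gamma_K$.

For large cages with $R^2\propto N$ and fixed $t$, $U$ and $V$, the gain is in the exponent. When $\Delta\le t$, eq. (15) gives $|\gamma(0)|/\gamma_K=O(N\Delta^2\ln^2N)$, so small-gap isomers cannot approach the sum-rule limit. Density-functional results$^{15)}$ suggest $\alpha=O(R^3)$ for icosahedral cages. If this is assumed, (5) gives $|\gamma(0)|/\gamma_K=O(N^{-1/2}\ln N)$ even for gaps of order $tN^{-1/2}$.

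These results are bounds, and they do not rank individual isomers. They become void as $U\to0$, and for large systems with a fixed gap the sum-rule limit is the smaller one. For C$_{70}$ to C$_{84}$, the exact bound is dominated by $\delta$ and is not expected to be close to the true response. We have proved optimality only relative to (9), and for the two-site molecule at strong coupling.

In summary, the off-resonant THG of a half-filled π-electron network is limited by its classical polarizability and by two spectroscopic gaps. Without odd rings the limit is $1.24\,\alpha_c^2/\Delta$. The twelve pentagons of a fullerene modify it through an energy of order at most $t\ln N$. The dependence on size, Coulomb strength and gap, found numerically for seven isomers in ref. 2, thus has an exact counterpart as an upper bound for every fullerene with a nondegenerate ground state.
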